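# Tug-of-war with noise in cones: exact survival asymptotics and the critical angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the duration τ of tug-of-war with noise in a Lipschitz cone in any dimension. Let λ be the degree of the positive p-harmonic function of the cone. For every fixed step size, we prove that the value of the probability of surviving n turns is asymptotic to a constant times n^{−λ/2}, and we identify the constant. We also show that the minimizing player can make Eτ^s finite exactly when s < λ/2. For planar wedges and s = 1, this proves a conjecture of DeBlassie and Smits and also decides the critical wedge.

## 1. Introduction

### The game

Let $d\ge2$. Let $\mu$ be a compactly supported, mean-zero probability measure on $\mathbb R^d$, invariant under the orthogonal maps fixing $e_1$. Let $(C_{ij})$ be its covariance matrix, assume $C_{22}>0$, and put
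$$b=C_{22},\qquad p=\frac{1+C_{11}+C_{22}}{C_{22}}\in(1,\infty),\qquad \alpha=1+\max_{z\in\operatorname{supp}\mu}|z|.$$
Let $\nu_v$ be the law of $v+\Psi Z$, where $Z\sim\mu$, $\Psi e_1=v$, and $\Psi$ is $|v|$ times an orthogonal map.

A *Lipschitz cone* is a set $K=\{x_d>\Gamma(x')\}$, where $\Gamma$ is Lipschitz and positively homogeneous of degree one. Up to rotation, this includes all proper open convex cones and all planar wedges of angle less than $2\pi$. Write $e=e_d$ and $\delta(x)=\operatorname{dist}(x,K^c)$.

In the game of Peres and Sheffield [PS], a fair coin is tossed at each turn. If the position $x$ satisfies $\delta(x)>\alpha\varepsilon$, the winner chooses $|v|\le\varepsilon$, and an increment with law $\nu_v$ is added to $x$. Otherwise the game ends on that turn. Player I wants the duration $\tau$ to be large, and player II wants it to be small.

The game with step $\varepsilon$ started at $x$ is a rescaling of the game with step 1 started at $x/\varepsilon$. We therefore take $\varepsilon=1$ unless stated otherwise. Put
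$$D=\{\delta>\alpha\},\qquad \sigma=\min\{k:x_k\notin D\}=\tau-1,$$
$$u_n(x)=\sup_{S_I}\inf_{S_{II}}\mathbb P_x(\sigma>n)=\inf_{S_{II}}\sup_{S_I}\mathbb P_x(\sigma>n).$$
Strategies are Borel functions of the history of positions and moves.

Let $h$ be the unique positive $p$-harmonic function in $K$ that vanishes continuously on $\partial K$ and has $h(e)=1$. Extend it by zero. It is homogeneous of some degree $\lambda=\lambda(K,p)>0$; see §2.

### Previous results

For the planar wedge of angle $\eta$, DeBlassie and Smits [DS] proved that player II can ensure $\mathbb E\tau=O(\varepsilon^{-2})$ for small $\varepsilon$ if
$$\eta<\eta_p:=\pi\Big[1-\tfrac12\sqrt{2(p-1)/p}\,\Big].$$
They showed that the critical angle for finite expected duration lies in $[\eta_p,\pi]$, and conjectured that it equals $\eta_p$. I know of no later work that closes this gap or determines the tail of $\tau$.

For Brownian motion in cones, moments and tails were found by Burkholder [Bu], DeBlassie [De], and Bañuelos and Smits [BaS]. For random walks, Denisov and Wachtel [DW] obtained exact tail asymptotics involving a discrete harmonic function. These linear results do not apply to the game, whose one-step operator is nonlinear even when $p=2$.

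### New results

Define
$$P_vf(x)=\int f(x+y)\,\nu_v(dy),\qquad Tf=\tfrac12\sup_{|v|\le1}P_vf+\tfrac12\inf_{|v|\le1}P_vf,\qquad T_Df=1_D\,Tf.$$

**Theorem 1 (exact asymptotics).** Let $K$ be a Lipschitz cone.

(a) There is a unique locally bounded Borel function $V\ge0$ with $V=T_DV$ and $V(x)=h(x)+o(|x|^\lambda)$ as $|x|\to\infty$. It is positive on $D$. For some $C,\beta>0$, it satisfies $|V/h-1|\le C\delta^{-\beta}$ in $K$.

(b) There is a constant $\kappa=\kappa_0(K,p)\,b^{-\lambda/2}\in(0,\infty)$ such that
$$u_n(x)\sim\kappa V(x)\,n^{-\lambda/2}\qquad(n\to\infty)$$
for every $x\in D$. More precisely, whenever $r_n=o(\sqrt n)$,
$$\sup_{x\in K,\ |x|\le r_n}\frac{|n^{\lambda/2}u_n(x)-\kappa V(x)|}{h(x)}\longrightarrow0 .$$

The constant $\kappa$ is identified in (14). The uniform statement also covers small steps: for $x\in K$, we have $u_n(x/\varepsilon)\sim\kappa h(x)(\varepsilon^2n)^{-\lambda/2}$ whenever $\varepsilon\to0$ and $\varepsilon^2n\to\infty$.

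**Theorem 2 (all moments).**

(a) If $0<s<\lambda/2$, player II has a stationary strategy such that $\mathbb E_x\tau^s\le C_s(1+|x|)^{2s}$ for all $x\in K$ and all strategies of player I.

(b) For every $x\in D$, player I has a strategy such that $\mathbb E_x\tau^{\lambda/2}=\infty$ against every strategy of player II.

For a wedge, the formula of Krol' and Aronsson ([Ar]; see [ALV, (1.4)]) reads
$$\eta=\pi\left[1-\frac{\lambda-1}{\sqrt{\lambda^2+\lambda(2-p)/(p-1)}}\right].$$
The right side is strictly decreasing in $\lambda$ and equals $\eta_p$ at $\lambda=2$. This gives the following.

**Corollary 3.** Consider the wedge of angle $\eta\in(0,2\pi)$, any $\varepsilon>0$, and any starting point with $\delta(x)>\alpha\varepsilon$.

- If $\eta<\eta_p$, player II can ensure $\varepsilon^2\mathbb E_x\tau\le C|x|^2$.
- If $\eta\ge\eta_p$, player I can ensure $\mathbb E_x\tau=\infty$.

The restriction on $x$ is necessary, since otherwise $\tau=1$.

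The main tool is a boundary comparison principle for $T$ that holds down to the scale of a single step (§§3–4). It transfers information from the scaling limit (§5) to a fixed starting point (§§6–7).

## 2. Preliminaries

Constants $c,C>0$ may depend on $K$ and $\mu$. Balls are closed, and $B_R=B(0,R)$.

### Dynamic programming

The operator $T$ is monotone and positively homogeneous. It commutes with adding constants and fixes affine functions. The value $Tf(x)$ depends only on the restriction of $f$ to $B(x,\alpha)$.

Suppose $f\ge0$ is lower semicontinuous (lsc). Then so is $(x,v)\mapsto P_vf(x)$, and hence so is $T_Df$. By compactness of the set of moves, $f_j\uparrow f$ implies $Tf_j\uparrow Tf$ for such functions. If $f$ is also locally bounded, nearly optimal moves can be chosen in a Borel way. For the supremum use a countable dense set of moves, and for the infimum use measurable selection.

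Backward induction therefore applies to every payoff $\sum_{k<N}c_k1_{\{\sigma>k\}}$ with $c_k\ge0$. The game has an lsc value, and both players have nearly optimal Borel strategies. In particular,
$$u_0=1_D,\qquad u_{n+1}=T_Du_n\le u_n.$$

Let $(f_k)_{k\ge0}$ be nonnegative, locally bounded Borel functions vanishing off $D$. We call the sequence a *subsolution* if $f_{k+1}\le T_Df_k$, and a *supersolution* if $f_{k+1}\ge T_Df_k$. A single function is identified with a constant sequence. Thus $(u_k)$ is both a subsolution and a supersolution, and each single function $u_n$ is a supersolution.

### One step

For $\xi\ne0$, put $\hat\xi=\xi/|\xi|$ and
$$\Sigma(\xi)=\tfrac b2\big(I+(p-2)\hat\xi\otimes\hat\xi\big),\qquad L\varphi=\operatorname{tr}\big(\Sigma(\nabla\varphi)D^2\varphi\big).$$
So $L$ is a multiple of the normalized $p$-Laplacian. The matrices $\Sigma(\xi)$ are uniformly elliptic, and
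$$|\Sigma(\xi)-\Sigma(\xi')|\le C|\xi-\xi'|/|\xi|.\tag{1}$$
The following estimate is essentially from [PS].

**Lemma 4.** Let $\varphi$ be smooth on $B(x,\alpha)$, and take suprema of derivatives over this ball.

(a) $|T\varphi-\varphi|(x)\le\frac{\alpha^2}2\sup\|D^2\varphi\|$.

(b) Suppose $\xi=\nabla\varphi(x)\ne0$. Then both $T\varphi(x)$ and $\frac12\sup_vP_v\varphi(x)+\frac12P_{-\hat\xi}\varphi(x)$ equal
$$\varphi(x)+L\varphi(x)+O\big(|D^2\varphi(x)|^2/|\xi|+\sup|D^3\varphi|\big).$$

*Proof.* For (a), compare $\varphi$ with its tangent plane. For (b), Taylor's formula gives
$$P_v\varphi(x)=\varphi(x)+\xi\cdot v+q(v)+O(\sup|D^3\varphi|),$$
where $q(v)=\frac b2\big(|v|^2\Delta\varphi+(p-2)v^TD^2\varphi\,v\big)$. Note that $q(\pm\hat\xi)=L\varphi(x)$. For $|v|\le1$,
$$\xi\cdot v\le|\xi|-\tfrac12|\xi||v-\hat\xi|^2,\qquad |q(v)-q(\hat\xi)|\le C|D^2\varphi(x)||v-\hat\xi|.$$
So $\hat\xi$ maximizes $\xi\cdot v+q(v)$ up to an error $C|D^2\varphi(x)|^2/|\xi|$. Likewise, $-\hat\xi$ minimizes it up to this error. ∎

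### The function h

We use the following facts about positive $p$-harmonic functions vanishing on part of the boundary of a Lipschitz domain. They can be found in Lewis and Nyström [LN].

- The Harnack, Carleson and boundary Hölder estimates hold (§2 there).
- The logarithm of the ratio of two such functions is Hölder continuous up to that part of the boundary, with scale-invariant constants independent of the functions (Theorem 2).
- Near that part of the boundary, $|\nabla u|\asymp u/\delta$ (Lemma 4.28).

The first fact gives the existence of $h$, by exhausting $K$ and normalizing at $e$. The second, applied in $K\cap B_R$ with $R\to\infty$, gives uniqueness. Uniqueness implies homogeneity.

For $z\in\partial K$, put $M(z,r)=h(z+re)$. The first fact also gives $a\in(0,1]$ and an integer $m\ge1$ such that, for $x,y\in B(z,4r)$,
$$c\Big(\frac{\delta(x)}r\Big)^m\le\frac{h(x)}{M(z,r)}\le C\Big(\frac{\delta(x)}r\Big)^a,\qquad \frac{|h(x)-h(y)|}{M(z,r)}\le C\Big(\frac{|x-y|}r\Big)^a.\tag{2}$$
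These constants depend only on $d$, $p$ and a bound for the Lipschitz constant of $\Gamma$. In particular, $M(z,2r)\asymp M(z,r)$, and $M(z,r)\asymp r^\lambda$ when $|z|\le2r$.

Finally, $h$ is smooth in $K$, and
$$|\nabla h|\asymp h/\delta,\qquad |D^jh|\le Ch/\delta^j\quad(j\le3).\tag{3}$$
Indeed, by homogeneity it suffices to check the gradient bound on the unit sphere. Near $\partial K$ it is the third fact, and elsewhere it follows from $x\cdot\nabla h=\lambda h$. The higher bounds follow from interior Hölder estimates for the gradient and Schauder estimates on $B(x,\delta(x)/2)$.

## 3. From additive to multiplicative errors

Write
$$Q_r(z,N)=B(z,r)\times\{k\in\mathbb Z:N-r^2\le k\le N\},$$
always assuming $N\ge r^2$. We iterate an improvement of additive errors, in the spirit of De Silva and Savin's proof of the boundary Harnack principle [DSa].

**Lemma 5.** There are $C_0,\eta_*,\gamma>0$ with the following property. Let $z\in\partial K$, $r^{-\gamma}\le\eta\le\eta_*$, and $M=M(z,r)$.

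(a) If a subsolution satisfies $f\le h+\eta M$ on $Q_r(z,N)$, then $f\le(1+C_0\eta^{1/4})h+\eta^2M$ on $Q_{r/2}(z,N)$.

(b) If a supersolution satisfies $f\ge h-\eta M$ on $Q_r(z,N)$, then $f\ge(1-C_0\eta^{1/4})h-\eta^2M$ on $Q_{r/2}(z,N)$.

*Proof.* Only points of $K$ matter. Use the variables $y=(x-z)/r$ and $t=(k-N)/r^2$, and put $\hat h(y)=h(z+ry)/M$. Throughout, $\eta$ is small.

**Step 1: the barriers.** Let $H(y)=\hat h(y+\eta^{6/a}e)$. Let $\hat\delta(y)$ be the distance from $y+\eta^{6/a}e$ to the rescaled boundary. On the rescaled $K\cap B(z,r)$, the Lipschitz property and (2) give
$$\hat\delta\ge c\eta^{6/a},\qquad c\hat\delta^m\le H\le C_0,\qquad |H-\hat h|\le C\eta^6.$$
Also $LH=0$, and (3) holds for $H$ and $\hat\delta$. Set $\theta=a/(24m)$, so that $H^\theta\ge c\eta^{1/4}$.

Fix a smooth $\chi(y,t)\in[0,1]$ that equals 1 when $|y|\le\frac12$ and $t\ge-\frac14$, and vanishes when $|y|\ge\frac34$ or $t\le-\frac12$. Define
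$$q=\eta^{1/2+2\chi},\qquad G=qH^\theta,\qquad W_\pm=H\pm\big[\eta^{1/4}H(C_0-H)+G\big].$$
These functions have three properties.

(i) Where $\chi=0$, we have $G\ge c\eta^{3/4}$. So $W_+\ge\hat h+\eta$ and $W_-\le\hat h-\eta$ there.

(ii) Where $\chi=1$, we have $|W_\pm-\hat h|\le C_0\eta^{1/4}\hat h+\eta^2$.

(iii) If $\alpha/r\le\eta^{6/a}$, then $W_-\le0\le W_+$ at points of $K\setminus D$. Indeed, there $H\le C\eta^6$, so $H^{1-\theta}\le\eta^{5/2}\le q$.

**Step 2: a differential inequality.** Let $W=W_\pm$ and $E=\eta^{1/4}H^2+G$. We claim that, wherever $W>0$,
$$|\nabla W|\ge cH/\hat\delta,\qquad \pm(\partial_tW-LW)\ge cE/\hat\delta^2.\tag{4}$$

Put $\Lambda=|\log\eta|$. Derivatives of $q$ of order $j$ are $O(\Lambda^jq)$. We have, uniformly as $\eta\to0$,
$$\Lambda\hat\delta\min(1,G/H)=o(1),\qquad G(\Lambda\hat\delta+\Lambda^2\hat\delta^2)=o(E).\tag{5}$$
This is immediate if $\hat\delta\le\Lambda^{-2}$. Otherwise it follows from $H\ge c\Lambda^{-2m}$ and $G\le C\eta^{1/2}$.

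Regard $W$ as a function $F(H,q)$. Then $F_H\ge c(1+G/H)$. For $W_-$, this uses $\theta\le1/24$ and the fact that $W_->0$ forces $G<H$. Moreover, $\mp F_{HH}\ge cE/H^2$. Now
$$\nabla W=F_H\nabla H+O(\Lambda G),$$
$$D^2W=F_HD^2H+F_{HH}\nabla H\otimes\nabla H+O(\Lambda G/\hat\delta+\Lambda^2G).$$
By (5), the error in $\nabla W$ is $o(F_H|\nabla H|)$. This proves the gradient bound in (4).

Since $LH=0$, (1) and (3) give
$$F_H\big|\operatorname{tr}(\Sigma(\nabla W)D^2H)\big|\le C\Lambda G/\hat\delta.$$
Also $|\partial_tW|\le C\Lambda G$. Therefore
$$\pm(\partial_tW-LW)\ge\hat\delta^{-2}\big[cE-CG(\Lambda\hat\delta+\Lambda^2\hat\delta^2)\big],$$
and (5) completes the proof of (4).

**Step 3: the discrete inequality.** All derivatives of $W$ of order at most three are bounded by a fixed power of $1/\eta$. Where $W>0$, so are $1/|\nabla W|$ and $\hat\delta^2/E$. Write $W_k(x)=W(y,t)$. Consider a point with $x\in D$, $\chi>0$ and $W>0$. Lemma 4(b) and a Taylor expansion in $t$ give
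$$W_k(x)-TW_{k-1}(x)=r^{-2}(\partial_tW-LW)(y,t)+O(\eta^{-C}r^{-3}).$$
Choose $\gamma\le a$ small enough. Then $r\ge\eta^{-1/\gamma}$ ensures that (iii) applies and that the right side has the sign given by (4).

We now prove $f\le MW_+$ in case (a), and $f\ge MW_-$ in case (b), by induction on $k$. Where $\chi=0$, which includes the initial time, use (i). Off $D$, use (iii). In case (b) there is nothing to prove where $W_-\le0$. At all remaining points, use the discrete inequality and the monotonicity of $T$. Property (ii) finishes the proof. ∎

Put $r_*=\eta_*^{-1/\gamma}$ and $\beta=\gamma/4$, with $\eta_*$ decreased if necessary in the next proof.

**Proposition 6.** Let $\eta\le\eta_*$ and $r\ge r_*$. Let $x\in K$ and $z\in\partial K$ satisfy $|x-z|=\delta(x)\le r$. Put
$$\omega(x)=C\big(\eta^{1/4}+\delta(x)^{-\beta}\big).$$

(a) A subsolution with $f\le h+\eta M(z,r)$ on $Q_r(z,N)$ satisfies $f_N(x)\le(1+\omega(x))h(x)$.

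(b) A supersolution with $f\ge h-\eta M(z,r)$ on $Q_r(z,N)$ satisfies $f_N(x)\ge(1-\omega(x))h(x)$.

*Proof.* If $x\notin D$, both statements are trivial for large $C$. Otherwise set
$$r_j=2^{-j}r,\qquad M_j=M(z,r_j),\qquad \eta_j=\max(2^{-j}\eta,\,r_j^{-\gamma}).$$
Let $J$ be the last index with $r_J\ge\max(\delta(x),r_*)$. For $j\le J$ we have $\eta_j\le\eta_*$. If $\eta_*$ is small, it follows that $C_0\eta_j^{1/4}\le\frac12$ and $\eta_j^2M_j\le\frac12\eta_{j+1}M_{j+1}$.

Apply Lemma 5 repeatedly to constant multiples of $f$. On $Q_{r_J}(z,N)$ we obtain, respectively,
$$f\le(h+\eta_JM_J)\prod_{j<J}(1+C_0\eta_j^{1/4}),\qquad f\ge(h-\eta_JM_J)\prod_{j<J}(1-C_0\eta_j^{1/4}).$$
Since $r_J\asymp\delta(x)$, (2) gives $M_J\le Ch(x)$. Finally, $\sum_{j\le J}\eta_j^{1/4}\le C(\eta^{1/4}+\delta(x)^{-\beta})$. ∎

We record two consequences. First, apply (a) to $f_k=\eta_*M(z,\sqrt n)u_k$ with $N=n$ and $r=\sqrt n$. After adjusting constants for bounded $n$, (2) gives
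$$u_n\le C(\delta/\sqrt n)^a\ \text{ on }\mathbb R^d,\qquad u_n\le Cn^{-\lambda/2}h\ \text{ on }B_{\sqrt n}.\tag{6}$$

Second, let $(x,k)\in Q_{R/4}(0,N)$ with $x\in K$, and let $z$ be a boundary point nearest to $x$. Then $Q_{R/2}(z,k)\subset Q_R(0,N)$ and $M(z,R/2)\asymp R^\lambda$. So for small $\eta$ and large $R$, subsolutions $f$ and supersolutions $g$ satisfy
$$\begin{aligned}f\le h+\eta R^\lambda\text{ on }Q_R(0,N)&\ \Longrightarrow\ f\le(1+\omega)h\text{ on }Q_{R/4}(0,N),\\ g\ge h-\eta R^\lambda\text{ on }Q_R(0,N)&\ \Longrightarrow\ g\ge(1-\omega)h\text{ on }Q_{R/4}(0,N).\end{aligned}\tag{7}$$
Here $\omega h$ is read as zero off $K$.

## 4. Comparison in the boundary layer

The error $\omega$ is not small at bounded distance from $\partial K$. The next lemma handles this region. It is a quantitative version of a device from the uniqueness theory of the discrete infinity Laplacian [AS]: among the points where a difference of solutions is largest, consider one where the solution itself is largest.

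**Lemma 7.** Fix $\delta_0>\alpha$ and $\zeta>0$. For all sufficiently large $\rho$, the following holds for every $x_0$ and $N$. Let $f$ be a subsolution and $g$ a supersolution. Suppose that on $Q_\rho(x_0,N)$ we have $f\le\rho^{m+1}$, and $f\le g$ wherever $\delta\ge\delta_0$. Then
$$1+f_N(x_0)\le(1+\zeta)(1+g_N(x_0)).$$

*Proof.* Put $F=1+f$, $G=1+g$ and $\eta=(\log\rho)^{-2}$. On $Q_\rho(x_0,N)$ define
$$\Theta(x,k)=\frac{F_k(x)^{1+\eta}}{G_k(x)}\exp\Big(-\frac{|x-x_0|+N-k}{\sqrt\rho}\Big).$$
If the conclusion fails, then $S=\sup\Theta>1+\zeta$. Let $\Delta=1-\Theta/S\in[0,1)$.

Fix $\vartheta\in(0,\frac12]$, and consider a point with $\Delta(x,k)\le\rho^{-\vartheta}$. For large $\rho$, it has $\Theta(x,k)>1+\zeta/2$. Since $F^\eta=1+o(1)$ uniformly, this forces $f_k(x)>g_k(x)$, and hence $\alpha<\delta(x)<\delta_0$. The exponential factor forces $|x-x_0|+N-k\le\rho/2$. So $B(x,\alpha)\times\{k-1\}$ lies in the cylinder.

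**Step 1: every move nearly preserves maximality.** For $y\in B(x,\alpha)$, put
$$X(y)=F_{k-1}(y)/F_k(x),\qquad E(y)=\Phi(X(y))+\Delta(y,k-1)X(y)^{1+\eta},$$
where $\Phi(X)=X^{1+\eta}-1-(1+\eta)(X-1)$. The function $\Phi$ is convex, and
$$\Phi(X)\ge\tfrac\eta4\min\big((X-1)^2,1\big).\tag{8}$$
Compare $\Theta(y,k-1)$ with $\Theta(x,k)$, using $1+\Delta\le(1-\Delta)^{-1}$. With $\epsilon_1=C\rho^{-\vartheta}$, this gives
$$1+(1+\eta)(X-1)+E=X^{1+\eta}\big(1+\Delta(\cdot,k-1)\big)\le(1+\epsilon_1)\frac{G_{k-1}}{G_k(x)}.$$

Let $\ell(v)=(1+\eta)(P_vX(x)-1)$, $\ell^*=\sup\ell$, and $\mathcal E(v)=P_vE(x)\ge0$. The subsolution and supersolution inequalities give, respectively,
$$\ell^*+\inf\ell\ge0,\qquad \sup(\ell+\mathcal E)+\inf(\ell+\mathcal E)\le2\epsilon_1.$$
Hence $\mathcal E(v)\le2\epsilon_1+\ell^*-\ell(v)$ for every $v$.

Take a maximizing sequence for $\ell$. Jensen's inequality yields $\Phi(1+\ell^*/(1+\eta))\le2\epsilon_1$. By (8), $\ell^*\le C\sqrt{\epsilon_1/\eta}$. Since $\ell\ge-\ell^*$, we conclude that
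$$\mathcal E(v)\le C\rho^{-\vartheta/2}\log\rho\qquad\text{for every }|v|\le1.\tag{9}$$

**Step 2: moving to the boundary.** Let $z\in\partial K$ satisfy $|x-z|\le\delta_0$, and take $v=(z-x)/(\alpha|z-x|)$. The increment has mean $v$ and length at most 1. Since $|x-z|>\alpha$, the new position $y$ satisfies $\mathbb E|y-z|^2\le|x-z|^2-1$. By Markov's inequality,
$$|y-z|^2\le|x-z|^2-\tfrac12$$
with probability at least $1/(2\delta_0^2)$.

By (9), some such $y$ has $E(y)\le C\delta_0^2\rho^{-\vartheta/2}\log\rho=o(\eta)$. Then (8) gives $X(y)\ge\frac12$. Thus, for large $\rho$,
$$\Delta(y,k-1)\le4E(y)\le\rho^{-\vartheta/3}.$$

Start at a point with $\Delta\le\rho^{-1/2}$, and fix a boundary point $z$ nearest to it. Repeat the argument $\lceil2\delta_0^2\rceil$ times, dividing $\vartheta$ by 3 each time. The number of repetitions does not depend on $\rho$, so this is legitimate for large $\rho$. The squared distance to $z$ becomes negative, a contradiction. ∎

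**Proposition 8.** For every $\zeta>0$ there are $\eta,R_0>0$ with the following property. Let $R\ge R_0$, let $f$ be a subsolution, and let $g$ be a supersolution. If
$$f\le h+\eta R^\lambda\quad\text{and}\quad g\ge h-\eta R^\lambda\quad\text{on }Q_R(0,N),$$
then $f_N\le g_N+\zeta h$ on $B_{R/8}$.

*Proof.* Assume $\zeta<1$. By (7), we can choose $\eta$ and $\delta_0$ so that on $Q_{R/4}(0,N)$ we have $f\le Ch$, and $f\le(1+\zeta)g$ wherever $\delta\ge\delta_0$.

Let $x_0\in D\cap B_{R/8}$ with $\delta(x_0)<\delta_0$. For $\rho\ge\delta_0$, (2) gives $h\le C\rho^mh(x_0)$ on $B(x_0,\rho)$. Fix $\rho$ large and require $R\ge8\rho$. Lemma 7, applied to $f/h(x_0)$ and $(1+\zeta)g/h(x_0)$, gives
$$f_N(x_0)\le(1+\zeta)^2g_N(x_0)+\zeta h(x_0).$$
This inequality is immediate at the other points of $B_{R/8}$. Wherever $g_N<f_N$ we have $g_N\le Ch$. So $f_N\le g_N+C\zeta h$, with $C$ independent of $\zeta$. Rename $\zeta$. ∎

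## 5. The scaling limit

We use viscosity solutions of
$$\partial_tw=Lw.\tag{10}$$
As usual, at a vanishing gradient $L\varphi$ is replaced by the maximum over $\xi\ne0$ of $\operatorname{tr}(\Sigma(\xi)D^2\varphi)$ for subsolutions, and by the minimum for supersolutions.

Suppose the functions $f^R_{\lfloor R^2t\rfloor}(Ry)$ are locally uniformly bounded. Their *upper and lower limits* at $(y,t)$ are the limsup and liminf as $R\to\infty$ and $(y',t')\to(y,t)$. We need two standard properties.

**The equation.** The upper limit of subsolutions is a subsolution of (10) in $\mathbb R^d\times(0,\infty)$, because $T_Df\le Tf$. The lower limit of supersolutions is a supersolution in $K\times(0,\infty)$.

This is the monotone scheme argument of Barles and Souganidis [BSo]. Lemma 4 gives consistency for test functions with $\nabla\varphi\ne0$, and for those with $\nabla\varphi=0$ and $D^2\varphi=0$.

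These test functions suffice, by the following argument of Barles and Georgelin [BG]. Near a strict maximum of $w-\varphi$, maximize $w(x,t)-\varphi(y,t)-j|x-y|^4$, say at $(x_j,y_j,t_j)$. If $x_j\ne y_j$, the test function $\varphi(x-x_j+y_j,t)$ has nonzero gradient. If $x_j=y_j$, then $D^2\varphi(y_j,t_j)\ge0$, and the test function $j|x-y_j|^4+\varphi(y_j,t)$ gives $\partial_t\varphi(y_j,t_j)\le0$. In both cases the subsolution inequality holds for $\varphi$ at $(y_j,t_j)$. Let $j\to\infty$. Supersolutions are symmetric.

**Initial values.** Suppose a supersolution has $f_0\ge S\ge0$ on $B(x_0,r)\subset D$. Lemma 4(a) and induction give
$$f_k(x)\ge S\big(1-(|x-x_0|^2+\alpha^2k)/r^2\big).\tag{11}$$

**Lemma 9.** As $R\to\infty$, the functions $u_{\lfloor R^2t\rfloor}(Ry)$ converge locally uniformly on $\mathbb R^d\times(0,\infty)$ to a continuous function $U$. It solves (10) in $K\times(0,\infty)$ and satisfies $U(\rho y,\rho^2t)=U(y,t)$. The function $U(y,t/b)$ depends only on $K$ and $p$.

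*Proof.* Let $\overline U$ and $\underline U$ be the upper and lower limits. Both have the stated scaling invariance. By (6) and (11),
$$0\le\underline U\le\overline U\le\min\{1,C(\delta/\sqrt t)^a\},\qquad \underline U(\cdot,0)=1\text{ in }K.$$

We use the following case of the comparison theorem of Giga, Goto, Ishii and Sato [GGIS]. Let $w$ be a bounded upper semicontinuous subsolution of (10), and $w'$ a bounded lsc supersolution. Suppose $w(x,t)-w'(y,t)$ is bounded above by a modulus of continuity in $|x-y|$ whenever $t=0$, $x\in\partial K$, or $y\in\partial K$. Then $w\le w'$.

For $\xi\in\mathbb R^d$ and $\eta>0$, put
$$w(y,t)=\overline U(y+\xi,t+\eta)-C(|\xi|/\sqrt\eta)^a.$$
Then $w\le\min\{1,C(\delta/\sqrt\eta)^a\}$. So the theorem applies with $w'=\underline U$, and gives $w\le\underline U$.

Fix $(y,t)$ and choose $\xi=(\sqrt{1+\eta/t}-1)y=O(\eta)$. By scaling invariance,
$$\overline U(y,t)\le\underline U(y,t)+O(\eta^{a/2}).$$
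Hence $\overline U=\underline U$. This implies continuity and locally uniform convergence.

After the time change $t\mapsto t/b$, the same argument compares the upper limit for one noise measure with the lower limit for any other having the same $p$. This proves the last assertion. ∎

The next lemma is of Hopf type. The case $A=0$ will show that $\kappa>0$. The general case will handle the critical moment.

**Lemma 10.** Let $A\ge0$. Let $w$ be lsc on $\overline K\times[0,\infty)$ and a supersolution of (10) in $K\times(0,\infty)$. Suppose $w\ge Ah$, and $w(\cdot,0)\ge Ah+1$ in $K$. Then, for some $c_1>0$,
$$w(\cdot,1)\ge(A+c_1)h\quad\text{on }\overline K\cap B_{1/2}.$$

*Proof.* **Step 1: $w>Ah$ in $K\times(0,\infty)$.** On a ball $B(y_0,r)\subset K$ with $r\le1$, put
$$J=r^2-|y-y_0|^2,\qquad \psi=\exp(-\Lambda t)J^2,\qquad \varphi=Ah+\psi.$$
Take $\xi=\nabla\varphi$ if this is nonzero, and any $\xi\neq0$ otherwise. Then $A|\operatorname{tr}(\Sigma(\xi)D^2h)|\le C|\nabla\psi|$, with $C$ depending on the ball. In the first case this follows from (1), and in the second from $A|\nabla h|=|\nabla\psi|$. Hence, for large $\Lambda$,
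$$\operatorname{tr}(\Sigma(\xi)D^2\varphi)-\partial_t\varphi\ge\exp(-\Lambda t)\big(c|y-y_0|^2-CJ+\Lambda J^2\big)>0.$$
A negative infimum of $w-\varphi$ on $B(y_0,r)\times[0,\infty)$ would be attained at an interior point. This contradicts the supersolution property. So $w\ge\varphi$.

**Step 2: up to the boundary.** Choose a smooth $\chi\ge0$ that vanishes on $B_{1/2}\times\{1\}$ and is at least 1 where $|y|=1$ or $|t-1|=\frac12$. Put $q=\chi^{2m}$ and $\theta=1/(4m)$. For a small $\ell\in(0,\frac12)$, let
$$\Omega=\{(y,t):y\in\overline K\cap B_1,\ h(y)\le\ell,\ |t-1|\le\tfrac12\}.$$
By Step 1 and compactness, $w\ge Ah+c_1$ on $\Omega\cap\{h=\ell\}$ for some $c_1>0$. Set
$$\varphi=Ah+c_1(h+h^{1+\theta}-q).$$

Suppose $w-\varphi$ has a negative minimum on $\Omega$. At that point $q<2h<1$ and $h\ne\ell$, so the point is interior. Moreover,
$$|\nabla q|+|\partial_tq|\le Ch^{1-2\theta},\qquad |D^2q|\le Ch^{1-4\theta},\qquad \delta\le Ch^{4\theta},$$
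the last by (2). Thus $|\nabla q|\le Ch^{2\theta}|\nabla h|$, so $\nabla\varphi\ne0$ for small $\ell$. By (1), (3) and $Lh=0$,
$$L\varphi-\partial_t\varphi\ge c_1\Big(c\frac{h^{1+\theta}}{\delta^2}-C\frac{|\nabla q|}\delta-C|D^2q|-|\partial_tq|\Big)\ge\frac{c_1h}{\delta^2}\big(ch^\theta-Ch^{2\theta}\big).$$
Here $c$ and $C$ do not depend on $\ell$ or $c_1$. The right side is positive for small $\ell$, a contradiction.

This proves the claim where $h\le\ell$. On the rest of $\overline K\cap B_{1/2}$, use Step 1 and decrease $c_1$. ∎

## 6. Proof of Theorem 1

**Behavior of $U$ at the vertex.** Put
$$U_\rho(y,t)=\rho^{-\lambda}U(\rho y,1+\rho^2t).$$
These functions solve (10) in $K$, and $U_\rho(y,t)=U_\rho(y/\sqrt{1+\rho^2t},0)$. By (6) and Lemma 10 with $A=0$, we have $ch\le U_\rho\le Ch$ on any given compact set once $\rho$ is small.

Solutions of (10) satisfy the uniformly parabolic Pucci inequalities. The Krylov–Safonov interior Hölder estimate [W] therefore gives a sequence $\rho\to0$ along which $U_\rho$ converges locally uniformly. The convergence holds up to $\partial K$, since $U_\rho\le Ch$.

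The limit is a time-independent viscosity solution, so it is $p$-harmonic [JLM]. By the uniqueness of $h$, it equals $\kappa h$ for some $\kappa\in(0,\infty)$.

**Convergence at fixed step size.** Define $f^n_k=\kappa^{-1}n^{\lambda/2}u_k$. Given a small $\eta>0$, choose $\rho<1$ from the above sequence, sufficiently small. Lemma 9 gives, for all large $n$,
$$|f^n-h|\le\eta(\rho\sqrt n)^\lambda\quad\text{on }Q_{\rho\sqrt n}(0,n).$$
By (7),
$$|f^n-h|\le C(\eta^{1/4}+\delta^{-\beta})h\quad\text{on }Q_{\rho\sqrt n/4}(0,n).\tag{12}$$
Since $\beta\le a$, (2) gives $\delta^{-\beta}h\le CR^{\lambda-\beta}$ on $B_R$. Hence, for every $R\le\rho\sqrt n/4$,
$$|f^n-h|\le C(\eta^{1/4}+R^{-\beta})R^\lambda\quad\text{on }Q_R(0,n).$$

Given $\zeta>0$, take $\eta$ small and then $n$ large. Let $n'\ge n$ and $R=\rho\sqrt n/4$. Apply Proposition 8 to the subsolution $(f^n_k)_k$ and the time-independent supersolution $f^{n'}_{n'}$. Then exchange $n$ and $n'$, keeping the same $R$. This gives
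$$|f^n_n-f^{n'}_{n'}|\le\zeta h\quad\text{on }B_{\rho\sqrt n/32}.$$
So $f^n_n$ converges locally uniformly to a function $V$. Letting $n'\to\infty$ proves the uniform limit in (b).

Since $f^{n+1}_{n+1}=(1+1/n)^{\lambda/2}T_Df^n_n$, we have $V=T_DV$. Letting $n\to\infty$ and then $\eta\to0$ in (12) gives
$$|V-h|\le C\delta^{-\beta}h\le C|x|^{\lambda-\beta}.$$

**Uniqueness.** Letting $R\to\infty$ and $\zeta\to0$ in Proposition 8 proves the uniqueness in (a). In the same way, for every time-independent supersolution $g$ and every $A\ge0$,
$$g\ge Ah-o(|x|^\lambda)\quad\Longrightarrow\quad g\ge AV.\tag{13}$$

The function $\kappa V=\lim n^{\lambda/2}u_n$ does not depend on the sequence of $\rho$'s, and $V(re)\sim r^\lambda$. So $\kappa$ does not depend on that sequence either, and
$$\kappa=\lim_{\rho\to0}\rho^{-\lambda}U(\rho e,1).\tag{14}$$
Lemma 9 now shows that $\kappa b^{\lambda/2}$ depends only on $K$ and $p$.

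**Positivity.** The support of $\nu_{e_1}$ contains a vector of length at least 1, since its mean is $e_1$. By rotating and scaling, every unit vector lies in the support of some $\nu_v$ with $|v|\le1$.

Given $x\in D$, choose such a $v$ for the unit vector $\hat x$. The points $x+j\hat x$ lie in the open set $D$, and $\delta(x+j\hat x)\to\infty$. This proves the following.

> **Escape.** For each $x\in D$ and $r>0$, there are $j$ and $v$ such that, with positive probability, $j$ successive increments with law $\nu_v$ keep the position in $D$ and bring it to $\{\delta>r\}$.

We have $V>0$ where $\delta$ is large, and $V\ge\frac12P_vV$ on $D$. Hence $V(x)>0$. ∎

## 7. Proof of Theorem 2

### Finite moments

We use a Lyapunov function of the kind used for passage-time moments in [AIM].

Let $K'=\{x_d>\Gamma(x')-\eta|x'|\}$, with corresponding $h'$ and $\lambda'$. As $\eta\to0$, (2) and the uniqueness of $h$ show that $h'\to h$ locally uniformly. So $\lambda'=\log_2h'(2e)\to\lambda$. Fix $\eta>0$ with $\lambda'>2s$.

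Put $\varrho(x)=h'(x+Re)^{1/\lambda'}$, with $R$ large. Since $\overline K\setminus\{0\}\subset K'$, homogeneity gives, on $K$,
$$\varrho\asymp|x|+R,\qquad|\nabla\varrho|\asymp1,\qquad|D^j\varrho|\le C\varrho^{1-j}\quad(j\le3).$$
Player II always plays $-\nabla\varrho/|\nabla\varrho|$.

For a small $\vartheta>0$, define
$$S_k=\varrho^2+\vartheta k,\qquad W_k=\varrho^{2s}+\vartheta S_k^s,\qquad E_k=\varrho^{2s-2}+\vartheta S_k^{s-1}.$$
Using $L(\varrho^{\lambda'})=0$, we compute
$$LW_k=bs(p-1)|\nabla\varrho|^2\Big[(2s-\lambda')\varrho^{2s-2}+\vartheta S_k^{s-1}\Big(2-\lambda'+2(s-1)\frac{\varrho^2}{S_k}\Big)\Big].$$
If $s\ge1$, the last parenthesis is at most $2s-\lambda'<0$. If $s<1$, it is at most 2, and $S_k^{s-1}\le\varrho^{2s-2}$. In both cases $LW_k\le-cE_k$, with $c$ independent of small $\vartheta$.

We also have $W_k-W_{k-1}\le C\vartheta E_k$ and
$$|\nabla W_k|\asymp\varrho E_k,\qquad|D^2W_k|\le CE_k,\qquad|D^3W_k|\le CE_k/\varrho.$$
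So the error in Lemma 4(b) is at most $CE_k/R$. The gradient of $W_k$ points along $\nabla\varrho$. Hence, for small $\vartheta$ and large $R$, the process $W_{k\wedge\sigma}(x_{k\wedge\sigma})$ is a supermartingale against every strategy of player I. Therefore
$$\vartheta^{1+s}\,\mathbb E_x(k\wedge\sigma)^s\le W_0(x)\le C_s(1+|x|)^{2s}.$$
Letting $k\to\infty$ proves (a).

### The critical moment

Let $s=\lambda/2$ and $\psi_n(t)=(t^s-n^s)_+$. Let $Z^n_N$ be the value of the game with payoff $\psi_n(\sigma\wedge N)$. Put $Z^n=\sup_NZ^n_N$ and $Z=Z^0$. These functions are lsc, with values in $[0,\infty]$. We have
$$Z^n\ge T_DZ^n,\qquad Z^n\ge Z-n^s,\qquad Z\ge T_D^n(n^s1_D+Z^n).\tag{15}$$
These follow from backward induction and monotone convergence, using respectively
$$\psi_n(1+t)\ge\psi_n(t),\qquad\psi_n(t)\ge t^s-n^s,\qquad(n+t)^s\ge n^s+\psi_n(t).$$

**Step 1: $Z=\infty$ on $D$.** Let $A=\sup\{A'\ge0:Z\ge A'V\}$, and suppose $A<\infty$.

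By (15), $\min(Z^n,AV)$ is a supersolution and is at least $AV-n^s$. So (13) gives $Z^n\ge AV$. By (15) again,
$$Z\ge n^sg^n_n,\qquad\text{where }g^n_k=n^{-s}T_D^k(n^s1_D+AV).$$

We have $n^{-s}AV\le g^n_k\le n^{-s}AV+1$. Also $n^{-s}V(\sqrt n\,y)\to h(y)$ locally uniformly. Together with (11), this shows that the lower limit of $g^n_{\lfloor nt\rfloor}(\sqrt n\,y)$ satisfies the hypotheses of Lemma 10. By that lemma and compactness,
$$Z\ge(A+c_1)h-o(n^s)\quad\text{uniformly on }B_{\sqrt n/2}.$$

Taking $n=\lceil4|x|^2\rceil$ gives $Z\ge(A+c_1)h-o(|x|^\lambda)$. Apply (13) to $\min(Z,(A+c_1)V)$. We obtain $Z\ge(A+c_1)V$, contradicting the definition of $A$. So $A=\infty$. Since $V>0$ on $D$, it follows that $Z=\infty$ on $D$.

**Step 2: a single strategy.** Fix $x\in D$. Player I first plays the move from the escape statement, with $r=2\alpha$, for the prescribed number of turns. He may win all these tosses. So with probability at least some $c_2>0$, independent of II's strategy, the game is still running and the position has $\delta>2\alpha$.

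On that event, he plays $v=0$ until player II makes a nonzero move. Let $J$ be the number of turns this takes. Conditionally on the past, $\mathbb P(J>j)\ge2^{-j}$.

If $J=\infty$, the game never ends. Otherwise the new position $y$ is still in $D$. By Step 1, player I can choose the least $N$ with $Z^0_N(y)>4^J+1$. He then follows a strategy that is within 1 of optimal for that finite game. These choices are Borel, and they make the conditional expectation of $\sigma^s$ at least $4^J$.

Against every strategy of player II, we therefore have $\mathbb E_x\sigma^s\ge c_2\,2^{-j}4^j$ for all $j$. This proves (b). ∎
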